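\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}
\title{Exactly eleven rational Ramanujan series\\ have a WZ-generator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Eleven of the $36$ rational Ramanujan series for $1/\pi$ are known to be specializations of non-trivial WZ-pairs made of Pochhammer symbols with rational parameters. We prove that the other $25$ are not, however many symbols are allowed. A degree bound from Hodge theory and a $p$-adic expansion reduce an arbitrary pair to one of two shapes, which we then exclude by congruences.
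\end{abstract}

Ramanujan series. WZ-method. Hodge modules. $p$-adic gamma function

\section{Introduction}
There are $36$ convergent rational Ramanujan series \cite{CG}. They have the form
\begin{equation}\label{rama}
\sum_{n=0}^{\infty} z^n \frac{\left(\frac12\right)_n (s)_n (1-s)_n}{(1)_n^3}(a+bn)=\frac{c}{\pi},
\end{equation}
where $(x)_n=\Gamma(x+n)/\Gamma(x)$, $s\in\{\frac12,\frac13,\frac14,\frac16\}$, and $z,a,b,c^2$ are rational. All of them can be proved with modular forms. Ekhad and Zeilberger \cite{EZ} proved the case $z=-1$ by writing the summand as $G(n,0)$ for a WZ-pair $(F,G)$. Guillera called such a $G$ a \emph{generator}, and in \cite{G1,G2} he found generators for the eleven series of Table I.
\begin{center}
\begin{tabular}{|c|l||c|l|}\hline
$s$&$z$&$s$&$z$\\ \hline\hline
$1/2$&$-1,\ 1/4,\ -1/8,\ 1/64$&$1/3$&$1/2,\ -9/16,\ -1/16$\\
$1/4$&$-1/4,\ 1/9,\ -1/48$&$1/6$&$-27/512$\\ \hline
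\end{tabular}\\[4pt] Table I
\end{center}

As far as we know, this list has not grown since. Au's WZ-seeds \cite{Au1} produce many new pairs, but he reports in \cite{Au2} that they miss $z=1/81$, $-1/324$ and $1/99^4$, and suggests that undiscovered seeds may exist. The proofs in \cite{G3} for $z=32/81$, $2/27$ and $-9/40^3$ apply the WZ-method to other series and then use Clausen's formula. Arithmetic restrictions on the argument of a WZ-identity were observed by Gessel \cite{Ge} (see also \cite{Zu}), and are studied for ${}_2F_1$ in \cite{IK}. We show that Table I is complete.

\begin{theorem}
A series among the $36$ has a non-trivial generator, in the sense of Sect.~\ref{wz}, if and only if it belongs to Table I.
\end{theorem}

The ``if'' part is the result of \cite{G2}. We have to exclude the $25$ series of Table II, which also shows the prime $p$ that we use for each.
\begin{center}\footnotesize
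\begin{tabular}{|c|c|c|c|c||c|c|c|c|c|}\hline
$s$&$z$&$a$&$b$&$p$&$s$&$z$&$a$&$b$&$p$\\ \hline\hline
$1/4$&$-256/3969$&8&65&3&$1/3$&$4/125$&4&33&5\\
$1/4$&$-1/324$&23&260&3&$1/3$&$-1/500^2$&827&14151&5\\
$1/4$&$-1/25920$&41&644&3&$1/6$&$-1/512$&25&342&2\\
$1/4$&$32/81$&1&7&3&$1/6$&$-64/125$&8&63&5\\
$1/4$&$1/81$&1&10&3&$1/6$&$-9/40^3$&31&506&5\\
$1/4$&$1/99^2$&19&280&3&$1/6$&$-1/80^3$&263&5418&5\\
$1/4$&$-1/882^2$&1123&21460&7&$1/6$&$-1/440^3$&10177&261702&5\\
$1/4$&$1/7^4$&3&40&7&$1/6$&$-1/53360^3$&13591409&545140134&5\\
$1/4$&$1/99^4$&1103&26390&11&$1/6$&$27/125$&3&28&5\\
$1/3$&$-1/80$&1&9&2&$1/6$&$4/125$&1&11&5\\
$1/3$&$-1/1024$&53&615&2&$1/6$&$64/85^3$&8&133&5\\
$1/3$&$2/27$&2&15&3&$1/6$&$8/1331$&5&63&11\\
$1/3$&$-1/3024$&13&165&3&&&&&\\ \hline
\end{tabular}\\[4pt] \normalsize Table II
\end{center}

\section{The WZ-method}\label{wz}
Two hypergeometric terms with rational quotient form a WZ-pair if
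\[ F(n+1,k)-F(n,k)=G(n,k+1)-G(n,k). \]
By a \emph{generator} of (\ref{rama}) we mean the second component of such a pair, of the form
\begin{equation}\label{gen}
G(n,k)=R(n,k)H(n,k),\qquad H(n,k)=z^ny^k\prod_i\Gamma(\ell_i)^{\varepsilon_i}.
\end{equation}
Here $R\in\C(k)[n]$, $y\in\C^\times$ and $\varepsilon_i=\pm1$. Each $\ell_i$ is either $n-c_i-j_ik$, or $j_ik-c_i$ with $j_i>0$, and the $c_i,j_i$ are rational. We require that:
\begin{itemize}
\item[(i)] two forms involving $n$ and having opposite signs $\varepsilon_i$ never differ by an integer;
\item[(ii)] $R$ and the gamma values free of $n$ are finite at $k=0$, and $G(n,0)$ is a non-zero constant times the summand of (\ref{rama}).
\end{itemize}
The number of factors, the slopes $j_i$ and the degree of $R$ are arbitrary. The generators of \cite{G2} take this form once the denominators of their rational factors are absorbed into Pochhammer symbols and the reflection formula is used. We do not treat irrational $c_i$, nor poles of $R$ that cannot be absorbed subject to (i).

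A generator is \emph{trivial} if all the forms involving $n$ have the same slope. Every series has trivial generators, obtained by replacing $n$ with $n+jk$.

From now on we assume that a series of Table II has a non-trivial generator. We write $x$ for $n$, and put $\zeta=1/z$ and $\delta=\frac12-s$. Replacing $k$ by a multiple and using Gauss's multiplication formula, we may assume that each $\ell_i$ is $x-c_i-j_ik$ with $j_i\in\Z$, or $k-c_i$. Cancelling factors of the second kind are absorbed into $R$.

The equations $\ell_i\in\Z$ define \emph{lines} in the $(x,k)$-plane, with multiplicities $\varepsilon_i$. A line is \emph{horizontal} if it does not involve $x$. Otherwise it is a \emph{numerator} or a \emph{denominator} line, according to its sign. By (ii), the multiplicities of the non-horizontal lines through $(c,0)$ add up to $1$ for $c\equiv s,\frac12,1-s$, to $-3$ for $c\equiv0$, and to $0$ for all other $c$ modulo $1$.

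The lines cut the real plane into \emph{cells}. For a cell $X$ put
\[ H_X=z^xy^k\prod_i\Gamma\big(\ell_i-\lfloor\ell_i(X)\rfloor\big)^{\varepsilon_i}. \]
Crossing a line multiplies $H_X$ by a power of the equation of that line. Let $O$ be the cell containing $(\epsilon,-\epsilon^2)$ for small $\epsilon>0$. We have
\begin{equation}\label{AB}
zH_X(x-1,k)=H_{X+(1,0)}=H_XB_X/A_X,
\end{equation}
where $A_X$ and $B_X$ are the products of the equations of the numerator and of the denominator lines between $X$ and $X+(1,0)$. They are monic in $x$ and of the same degree.

Finally, we turn the series upside down, as in \cite{GR}. Put $U(x)=a+b(x-1)$, $A(x)=(x-s)(x-\frac12)(x-1+s)$, and
\begin{equation}\label{Psi}
\Psi(x)=\frac1{A(x)}\sum_{m=0}^\infty U(x-m)T_m(x),\qquad T_m(x)=\zeta^m\prod_{i=1}^m\frac{(x-i)^3}{A(x-i)}.
\end{equation}
This converges $p$-adically, and its expansion in powers of $1/x$ begins with $b(1-\zeta)^{-1}x^{-2}$.

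\section{A new strategy}
\subsection{A functional and its degree}
Let $V$ and $V^*$ be the $\C(k)[x]$-modules spanned by the $H_X$ and by the $1/H_X$. By (i) we have $G\in V$. Also $F\in V$, because an extreme pole of $F$ modulo $V$ would survive in $F(x+1,k)-F(x,k)$.

For $g\in V^*$ let $r_m(g)$ be the sum of the residues in $x$ of $g(x,k)G(x-m,k)$ along the numerator lines. It vanishes for $m\ll0$. For $m\gg0$ there are no other poles, so $r_m(g)$ is the coefficient of $1/x$ at infinity, which is $\zeta^m$ times a polynomial in $m$. We can therefore define $\lambda(g)=\sum_m r_m(g)\in\C(k)$, summing the tail by means of the geometric series. The WZ-equation gives
\begin{equation}\label{shift}
\lambda(g(x+1,k))=\lambda(g),\qquad \lambda(g(x,k+1))(k)=\lambda(g)(k+1).
\end{equation}
For $g=x^r/H_O$ the residues that occur are all those to the right of $O$, so we may put $k=0$. After scaling $\lambda$,
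\begin{equation}\label{zero}
\sum_{r\ge0}\lambda(x^r/H_O)\big|_{k=0}\,x^{-r-1}=\Psi(x).
\end{equation}
For an integer $\gamma$ prime to the denominators of the $c_i$, let $H^\gamma$ be the term with $\gamma c_i$ in place of $c_i$. Below, $\deg$ denotes total degree.

\begin{prop}\label{degree}
The axis $k=0$ is not one of the lines. For each $\gamma$ the term $H^\gamma$ has a $\C(k)$-linear functional $\lambda^\gamma$ satisfying (\ref{shift}), (\ref{zero}) and
\begin{equation}\label{deg}
\lambda^\gamma(f/H^\gamma_X)\in\C[k],\qquad \deg\lambda^\gamma(f/H^\gamma_X)<\deg(fH_O^\gamma/H_X^\gamma)
\end{equation}
for all cells $X$ and all $f\in\C[x,k]$.
\end{prop}

We use the following results of Saito \cite{S1,S2}. A polarizable pure Hodge module is regular holonomic and semisimple as a $D$-module. Projective direct images and non-characteristic restrictions preserve purity, and their Hodge filtrations are induced by the given one. Mixed Hodge modules have the six operations, and their morphisms are strict.

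It follows that the largest smooth submodule of a mixed Hodge module $\mathcal E$ on $\Gm$ is a Hodge submodule. Indeed, one builds it up from the evaluation maps $K\otimes\mathrm{Hom}(K,\mathcal E)\to\mathcal E$, where $K$ has finite monodromy. The dual statement holds for the largest smooth quotient.

\begin{proof}
The Mellin transform identifies the shifts $S_x,S_k$ with coordinates on $\Gm^2$ and makes $\cM=\sum_X\C[x,k]/H_X$ a $D$-module. The rank of a regular holonomic module over $\C[x,k]$ is its Euler characteristic \cite{LS}. We carry out each construction for all $\gamma$ at once. The sum over $\gamma$ is then a $\Q$-Hodge module with an action of a cyclotomic field.

\emph{Step 1: purity.} Assume for now that $\sum\varepsilon_i\ell_i$ is constant. Up to exponential and periodic factors, $1/H_X=\prod_{i=1}^N\Gamma(m_i)$, where the $m_i$ are affine forms with values in $(0,1)$ on $X$. Adding one constant form if necessary, we may assume that $n_X=\sum m_i$ is an integer. Note that $n_X-n_O=\deg(H_O/H_X)$.

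Let $Z$ be the hypersurface $\sum t_i=0$ in $T=\Gm^N/\Gm$. Let $\varpi:T\to\Gm^2$ be the monomial map given by the linear parts of the $m_i$, scaled to account for the exponential factors. Choose a smooth toric variety $\bar T\supset T$ projective over $\Gm^2$. The closure $\bar Z$ is smooth and transversal to the boundary, since each partial sum of the $t_i$ defines a smooth hypersurface. By Dirichlet's integral, $1/H_X$ corresponds to the form
\[ \frac{\prod t_i^{m_i(0,0)}}{(\sum t_i)^{n_X}}\,\frac{dt}{t}, \]
taken modulo forms regular along $Z$. As in \cite{Ba}, we read off its Hodge level from its poles.

Along the boundary divisor of a cocharacter $\nu$ of $\ker\varpi$, its order relative to $dt/t$ is $\sum(\nu_i-\min\nu)\,m_i(X)>0$. So it is a section of the intermediate extension to $\bar Z$ of the Kummer local system, $n_X-1$ steps beyond the first non-zero Hodge piece. For $X=O$ the same formula gives an order $\ge0$ for every $\nu$ killed by the first coordinate of $\varpi$, because $O$ touches the axis $k=0$. Thus this form has at most logarithmic poles over $S_k=0,\infty$.

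The direct image under $\varpi$ is pure of weight $N-2$ and maps to $\C(x,k)/H$. Any two non-zero submodules of the latter intersect, so the image is simple and equals $\cM$. Hence $\cM$ is the unique simple summand with non-zero Euler characteristic, and it is a pure Hodge module.

\emph{Step 2: polynomiality.} Since $z\neq1$, relation (\ref{AB}) shows that the curve $S_x=1$ is non-characteristic. So $\cN=\cM/(S_x-1)\cM$ is pure of weight $N-3$. By (\ref{shift}), $\lambda$ is a homomorphism $\cN\to\C(k)$. Its image is semisimple, hence equal to $\C[k]$.

Let $\eta$ be the multiplicity of $k=0$ as a line. If $\eta<0$, then (\ref{zero}) would give $\lambda(x/H_X)$ a pole for the cell $X$ just above $O$. Thus $\eta\ge0$.

The same argument justifies the assumption of Step 1. If it fails, it holds for $H\Gamma(k+1)^d$ with some $d\ne0$. Then $\lambda$ maps the corresponding regular module $\cN$ non-trivially to $\C(k)\Gamma(k)^{-d}$, all of whose non-zero submodules are irregular.

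The summand of $\cN$ supported at $S_k=1$ is $W\otimes\C[k]$, where $W$ is a Hodge structure of weight $N-3$. Homomorphisms $\cN\to\C[k]$ are the same as functionals on $W$. By Step 1, the coefficient of $k^i$ in the image of $f/H_X$ lies in
\begin{equation}\label{level}
F^{\,N-2-n_X-\deg f+i}\,W.
\end{equation}

\emph{Step 3: the fibre at $k=0$.} The module $\cM/k\cM$ is a direct image of $\cM$, hence a mixed Hodge module on $\Gm$. Its fibre at $1$ is $\cN/k\cN$. Let $\cA$ be the submodule generated by $1/H_O$. The quotient by $\cA$ is $\C[x]$-torsion, that is, smooth.

The module $\cA$ has no non-zero torsion quotient. In such a quotient, let $x_0\le x_1$ be the extreme points of the support of $1/H_O$ in a class modulo $\Z$. By (\ref{AB}), $A_O(x_0,0)=B_O(x_1+1,0)=0$, which is impossible because all these roots lie in $(0,1]$.

Hence $\cA$ and its torsion submodule $\mathcal K$ are Hodge submodules. With $M=\cA/\mathcal K$, we get a morphism of Hodge structures $\iota:M_1\to W/\mathrm{im}\,\mathcal K_1$, where the index denotes the fibre at $1$.

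Now $M$ is the irreducible hypergeometric module of rank three dual to that of (\ref{rama}). By Clausen's formula and the uniqueness of a variation of Hodge structure on an irreducible local system \cite{De}, $M_1$ is $\mathrm{Sym}^2H^1$ of an elliptic curve, twisted by a Hodge structure of rank one over the cyclotomic field. Its top Hodge piece, say $F^{p_\gamma}$, is spanned by $1/H_O^\gamma$.

The functional $\lambda_0$ on $M_1$ given by (\ref{zero}) is the pairing with the summand of (\ref{rama}). By the modular construction of these series \cite{CC,CG}, the curve has complex multiplication, and the class of the summand is the product of the two eigenvectors in $H^1$. So $\lambda_0$ is a multiple of a rational class.

For $\gamma=1$, the functional $\lambda_0$ vanishes on $\ker\iota$. Since both kernels are defined over the cyclotomic field, the same holds for every $\gamma$. Moreover $\lambda_0$ kills $F^{p_\gamma}$, because $\Psi=O(x^{-2})$. By the Hodge decomposition, it is induced by a functional $\lambda^\gamma$ on $W$ that kills $\mathrm{im}\,\mathcal K_1$ and $F^{p_\gamma}$.

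It remains to compute $p_\gamma$. The logarithmic poles in Step 1 give $p_\gamma\ge N-2-n_O^\gamma$. As $\iota\neq0$, the weight of $M_1$ is $N-3$, so $p_\gamma+p_{-\gamma}=N-1$. Counting the lines through the origin gives $n_O^\gamma+n_O^{-\gamma}=N-3-\eta$. Therefore $\eta=0$ and $p_\gamma=N-2-n_O^\gamma$. Now (\ref{deg}) follows from (\ref{level}).
\end{proof}

\subsection{Active lines}
Let $(H,\lambda)$ now denote any of the pairs $(H^\gamma,\lambda^\gamma)$. Identify $\C$ with $\C_p$, and let $v$ be the valuation. Put $\bar v(c)=1/(p-1)$ for $c\in\Z_p$, and $\bar v(c)=v(c)$ otherwise. This is the mean valuation on $c+\Z$. For the primes in Table II,
\[ \beta(c)=v(\zeta)+3\bar v(c)-\bar v(c-s)-\bar v(c-\tfrac12)-\bar v(c+s)>0\qquad(c\in\Q), \]
and this is the only property of $p$ used in this subsection.

Let $\cO$ be the ring of analytic functions on a sufficiently small closed disc around $k=0$, with the Gauss norm. By (\ref{AB}) and (\ref{shift}), the series $\Psi_X=\sum_r\lambda(x^r/H_X)x^{-r-1}$ satisfies $A_X\Psi_X=U_X+\zeta B_X\Psi_X(x-1)$ for a polynomial $U_X$. Hence
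\begin{equation}\label{PsiX}
\Psi_X=\sum_{m\ge0}\zeta^mU_X(x-m)\frac{\prod_{0\le i<m}B_X(x-i)}{\prod_{0\le i\le m}A_X(x-i)}.
\end{equation}
The poles lie on numerator lines to the right of $X$. Along a line through $(c,0)$, the polar coefficients of the $m$-th term have valuation at least $m\beta(c)/2-O(\log m)$, provided the disc is small. So the polar parts converge in the completed fraction field of $\cO$, and they decay geometrically towards the right.

For adjacent cells the series $H_X\Psi_X$ differ by a telescoping sum. Thus the polar part $\Phi_\cL$ of $H_X\Psi_X$ along a numerator line $\cL$ is the same for all cells $X$ to its left. It is compatible with the integer translations that preserve the disc, and
\begin{equation}\label{res}
\lambda(g)=\sum_\cL\operatorname{Res}_\cL(g\,\Phi_\cL)\qquad(g\in V^*).
\end{equation}
We call $\cL$ \emph{active} if $\Phi_\cL\ne0$.

\begin{lemma}\label{active}
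Let $\cL$ be an active line with equation $\xi=x-c-\sigma k$, and let $r$ be the order of the pole of $\Phi_\cL$. The sums below run over the forms $\ell_i$ that involve $x$.

(a) The number $\sigma\beta(c)+\sum\varepsilon_ij_i\bar v(c-c_i)$ does not depend on $\cL$. In particular, active lines whose $c$ lie in one coset of $\Z_p$ are parallel.

(b) The polar coefficients of every $\Psi_X$ belong to $\cO$. At $k=0$, those of $\Psi_O$ become those of $\Psi$.

(c) Let $P\in\cL$ have a rational coordinate $k$ in the disc, and let $Y$ be either of the two cells at $P$ that border $\cL$ on the left. The polar part of $\Psi_Y$ along $\cL$ is that of $\xi^{-r}$ times a unit at $P$.

(d) For $\kappa\in\Q\cap\Z_p$, the multiplicity of the horizontal line $k=\kappa$ equals
\[ \sum\varepsilon_i\operatorname{sgn}(j_i-\sigma)\,\big[(j_i-\sigma)\kappa\equiv c-c_i \bmod 1\big], \]
where the bracket is $1$ if the congruence holds and $0$ otherwise.
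\end{lemma}

\begin{proof}
(a) The leading polar coefficient of $\Psi_X$, multiplied by $H_X|_\cL$, is invariant under $k\mapsto k+n$ for integers $n$ in the disc. The Gauss norm is invariant too, so $H_X|_\cL(k+n)/H_X|_\cL(k)$ has valuation $0$. Divide this valuation by $n$, let $n\to\infty$, and then shrink the disc. The limit is a constant independent of $\cL$, minus the number in (a). Only finitely many such limits occur for numerator lines. So, if the disc is small enough, the limit is $0$ for every active line.

(b) Take a polynomial in $\xi$ that isolates the desired coefficient and vanishes to full order on the first $m$ other active lines of the same coset. It is a product of binomial polynomials with a Taylor correction. Its size is therefore $m^{O(1)}$ on that coset and at most exponential on the others. Multiply it by the $Km$-th power, with $K$ large, of a fixed polynomial that is close to $1$ on this coset and small on the others, and adjust the Taylor correction. By (\ref{res}), the resulting polynomials $f_m$ have $\lambda(f_m/H_X)$ tending to the coefficient. These are polynomials in $k$, so the limit lies in $\cO$. At $k=0$ use (\ref{zero}).

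(c) For a fixed cell bordering $\cL$, the leading coefficient has finitely many zeros, by (b). Translate the cell far along $\cL$ in the direction of $Y$. Then the leading coefficient does not vanish at $P$, and no line through $P$ separates the translated cell from $Y$.

(d) Choose a representative of $\kappa$ in the disc. By (c), the quotient of the two terms $H_Y$ has order $0$ on $\cL$ at $P$.
\end{proof}

We need one more consequence of (c). Up to a unit, the quotient of the two terms $H_Y$ is $N_1/N_2$, where $N_1,N_2$ are coprime and $N_1N_2$ is the product of the equations of the other lines through $P$. By (c), they have the same degree $n$ and are proportional modulo $\xi^r$. Thus
\begin{equation}\label{rn}
\text{$2n$ other lines pass through $P$, and $r\le n$ if $n>0$.}
\end{equation}
Lines are counted with the absolute values of their multiplicities.

\section{Types of generators}
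\subsection{The function $\Psi$}
The poles of $\Psi$ are simple and lie in $\alpha+\Z_{\ge0}$, for $\alpha\in\{s,\frac12,1-s\}$. The residues are
\begin{equation}\label{mu}
\mu_\alpha=\frac1{A'(\alpha)}\sum_{m\ge0}U(\alpha-m)T_m(\alpha),\qquad \mu_{x+1}=\frac{\zeta x^3}{A(x+1)}\,\mu_x .
\end{equation}
We may scale them all by a constant. Put
\[ C=\sum_{x\neq1/2}\mu_x\,\frac{x-s}{x-\frac12}. \]

Call a series of Table II \emph{regular} if it is not one of the six in Table III. For a regular series, inspection shows that $p$ is odd, $s$ and $b$ are units, $v(\zeta)\ge3$ and $v(U(1-s))=1$. With the scaling $\mu_s=1$, and writing $\mu=\mu_{1-s}$, we get
\begin{equation}\label{reg}
\mu\equiv\frac{U(1-s)}{U(s)},\quad \mu_{1/2}\equiv-1-\mu,\quad \mu_x\equiv0\ \ (x>1)\pmod{p^3}.
\end{equation}
So $v(\mu)=1$, and $C\equiv2\mu\pmod{p^2}$.

For the other six series, Table III lists the residues, divided by $18$ when $s=1/3$. The omitted ones vanish to the given modulus. Here and in Sects.~\ref{example} and \ref{more}, the recurrence (\ref{mu}) shows that the omitted terms do not affect the stated congruences.
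\begin{center}\scriptsize
\begin{tabular}{|c|c|c|l|l|l|}\hline
$s$&$z$&mod&$\mu_s,\mu_{s+1},\dots$&$\mu_{1/2},\mu_{3/2},\dots$&$\mu_{1-s},\mu_{2-s},\dots$\\ \hline\hline
$1/3$&$4/125$&$5^3$&$-18,25$&$0$&$-7$\\
$1/3$&$2/27$&$3^3$&$10,9$&$11$&$24$\\
$1/3$&$-1/3024$&$3^3$&$20,18$&$4$&$12$\\
$1/3$&$-1/1024$&$2^9$&$155$&$-3$&$-152$\\
$1/3$&$-1/80$&$2^{12}$&$-133,3440$&$-273,-1288,-480,-256,-1536$&$1422,1152,2048$\\
$1/6$&$-1/512$&$2^{14}$&$2142,9920,14848,4096$&$-30,2160,4608,10240$&$11152,9472,13312$\\ \hline
\end{tabular}\\[4pt] \normalsize Table III
\end{center}
In these six cases $v(C)=0,1,1,4,6,6$, respectively. So $\mu_s$, $\mu_{1-s}$ and $C$ are never $0$, and $\mu_{1/2}\ne0$ except possibly for $(s,z)=(1/3,4/125)$.

\begin{lemma}\label{nonzero}
We have $\sum T_m(0)\neq0$ and $\Psi(0)\ne0$. For every positive integer $N\ne1,2,1/s$, some $x\in(0,\frac12)$ with denominator $N$ has $\Psi(x)\ne0$.
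\end{lemma}

\begin{proof}
For $m\ge1$ we have $v(T_m(0))>0$, which gives the first claim. In the sum (\ref{Psi}) at $x=0$, the first term has smaller valuation than all the others, with two exceptions. For $z=64/85^3$ and $z=-1/80$ the first two terms add up to a number of valuation $3$ and $4$ respectively, and the later terms have larger valuation.

For the last claim we choose $x$ so that the first term dominates. If the numbers with denominator $N$ lie in none of the cosets $\alpha+\Z_p$, any $x$ will do, since $v(T_m)\ge m\,v(\zeta)$ and $|U(x-m)|\le|U(x)|$. Otherwise take
\[ x=\begin{cases}1-t/N'&\text{if $p=2$ and $N$ is odd},\\ \frac13-t/N'&\text{if $p=3$, $s=\frac13$ and $3\mid N$},\\ t/N'&\text{if }(s,z)=(\frac13,\frac4{125}),\\ \frac12-t/N'&\text{in the other cases}.\end{cases} \]
Here $N'$ is prime to $p$ and such that $x$ has denominator $N$, and $t$ is the largest power of $p$ with $0<x<\frac12$. We make three changes.
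\begin{itemize}
\item If $p=3$, $s=\frac13$ and $N=6$ or $24$, take $x=\frac16$ or $\frac{11}{24}$.
\item If $(s,z)=(\frac13,\frac4{125})$ and $N=28$, take $x=\frac1{28}$.
\item If $p$ is odd, $t=1$, $\varphi(N)>2$ and $U(x)$ is not a unit, replace $t$ by another integer below $N'/2$ and prime to $N'$.
\end{itemize}
Then $v(U(x))\le1$ in all cases.

For $\alpha-x\in\Z_p$ we have $v((1+\alpha-x)_m)\le v((m-1)!)+e_\alpha$, where $e_\alpha=\max_{1\le i\le m}v(i+\alpha-x)$. All but the largest $e_\alpha$ satisfy $p^{e_\alpha}\le6m$. Write $i+\alpha-x=n/d\pm t/N'$, where $d\le6$ is the least common denominator and $0<n\le d(m+1)$. Its valuation is at most $v(n)$ unless $t\le\max(n,p)$. In that case it is the valuation of the non-zero integer $nN'\pm dt$, whose absolute value is at most $\max(n,p)(3pn+d)$.

These bounds show that the first term dominates each term with $m\ge4$. For $m\le3$ they leave finitely many pairs $(t,N')$, for which the same holds by direct evaluation.
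\end{proof}

\subsection{The two shapes}
\begin{prop}\label{shape}
After a substitution $x\mapsto x+jk$, the term $H_O$ is a function of $k$ times
\begin{equation}\label{form}
z^x\,\frac{\Gamma(x+s)\Gamma(x+1-s)\Gamma(x+\frac12-\sigma k)}{\Gamma(x-m_1k)\Gamma(x-m_2k)\Gamma(x-m_3k)}\cdot\frac{\Gamma(x+\frac12-j_+k)}{\Gamma(x+\frac12-j_-k)}.
\end{equation}
Either the last quotient is absent (the \emph{short} shape), or $\sigma,j_+,j_-$ are distinct and the line $x=\frac12+\sigma k$ is active (the \emph{long} shape).
\end{prop}

Both shapes occur in \cite{G2}: the short one for $z=1/9$, and the long one for $z=-1/16$ and $z=-27/512$.

\begin{proof}
Let $P=(c,0)$ with $0\le c\le\frac12$. Let $e$ be the smaller of the numbers of numerator and of denominator lines through $P$, and suppose $e\ge1$. By Lemma \ref{active}(a), at most one line through $P$ is active. If there is one, let $f$ be its multiplicity and define $\xi,r,n$ as in Lemma \ref{active} and (\ref{rn}), so that $r\le\min(f,n)$. Otherwise put $\xi=x-c$ and $r=0$.

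Let $H_P$ be the least common multiple of the $H_X$ over the cells at $P$. The degree of $H_P/H_O$ is $e$ for $c\le s$, and $e-1$ for $c>s$. The polynomials $H_P/H_X$ are homogeneous in $(x-c,k)$ and have no common factor, so they generate an ideal containing a power of $k$. By (\ref{deg}), $\lambda(\xi^i/H_P)$ is therefore a Laurent polynomial in $k$ of degree less than $i-\deg(H_P/H_O)$. In (\ref{res}), the lines that miss $P$ contribute an element of $\cO$.

\emph{The point $c=s$.} There is an active line, since $\mu_s\ne0$. Let $X$ be the cell that meets the axis just left of $P$. By Lemma \ref{active}(c), the polar part of $\Psi_X$ is that of $\xi^{-r}$ times a unit times a homogeneous function of degree $e-n$. At $k=0$ this pole is simple, so $r=e-n+1$. Then $\lambda(\xi^{r-1}/H_P)$ has degree less than $-n$. But by Lemma \ref{active}(c) it has a pole of order exactly $n$ at $k=0$, a contradiction. So only one line passes through $(s,0)$. Using $\gamma=-1$, the same is true of $(1-s,0)$.

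\emph{The points $c\neq s$.} The Laurent polynomial $\lambda(\xi^{e-1}/H_P)$ has negative degree. At $k=0$, the lines that miss $P$ contribute $-\Psi(c)$ if $c<s$, $-(c-s)\Psi(c)$ if $s<c<\frac12$, and $C$ if $c=\frac12$. If $r<e$, no other line contributes, so this number is $0$.

For $c\ne0,\frac12$, an active line has $3r\le2n+f=2e$. So $r<e$ and $\Psi(c)=0$. Letting $\gamma$ vary contradicts Lemma \ref{nonzero}. Hence all lines cross the axis in $\{0,s,\frac12,1-s\}+\Z$.

For $c=\frac12$ we get $3e\le3r\le2n+f=2e+1$, so $e=f=1$.

For $c=0$ we get $r=f=e$, so all the other lines through $P$ are denominator lines. If $r\ge2$, the proportionality of $N_1$ and $N_2$ modulo $\xi^2$ gives $\sum1/|j_i-\sigma_0|=0$, where $\sigma_0$ is the slope of the active line. This is absurd. So there is at most one numerator line $\cL_0$ through the origin, and it is simple and active. It remains to exclude it.

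\emph{Symmetry.} The lines through $(s,0)$ and $(1-s,0)$ are active, and they are parallel by Lemma \ref{active}(a). When $p=3$ and $s=\frac13$ they lie in different cosets, but the two numbers in (a) differ by three times the difference of the slopes. We may make both slopes $0$.

Now $H^1$ and $H^{-1}$ have the same non-horizontal lines. By Lemma \ref{active} they also have the same active lines. A periodic meromorphic function on the disc is constant. So, apart from the translates of $\cL_0$, the residues of $\Psi^1_O$ are $\rho(k)$ times those of $\Psi_O^{-1}$, for a single function $\rho$ with $\rho(0)=1$.

The residues of $\Psi^1_O-\rho\Psi_O^{-1}$ add up to $0$ by (\ref{deg}). They lie on the translates of $\cL_0$, and they are proportional to a sequence that becomes $T_m(0)$ at $k=0$. By Lemma \ref{nonzero} they all vanish. Since $\lambda^{\pm1}(x/H^{\pm1}_O)$ is a non-zero constant, $\rho=1$. Thus $\Psi_O^1=\Psi_O^{-1}$.

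By the reflection formula, $H^1_X(x,k)H^{-1}_{-X}(-x,-k)$ is periodic. For the active line through $P=(0,0)$ or $(\frac12,0)$, write $\operatorname{Res}(\Phi/H_P)=k^{-n}\Theta(k)$, where $\Theta(0)\ne0$. Then $\Theta(k)\Theta(-k)$ is periodic, so
\begin{equation}\label{sym}
\Theta(k)\Theta(-k)=\Theta(0)^2.
\end{equation}
For $\cL_0$ we have $n=2$, and $\lambda(1/H_P)$ has degree at most $-2$. Then (\ref{res}) gives $\Theta(k)=\Theta(0)+\Psi(0)k^2+O(k^3)$. This contradicts (\ref{sym}), because $\Psi(0)\ne0$.
\end{proof}

\subsection{Equations for the slopes}
Put $u=\sigma+j_+-j_-$ (so $u=\sigma$ in the short shape) and $w=m_1+m_2+m_3$. If the line $x=\frac12+\sigma k$ is active, Lemma \ref{active}(a) gives
\begin{equation}\label{E0}
\begin{cases}(v(\zeta)-2)\sigma+2u+2w=0&\text{if }s=\frac13,\ p=2,\\ w=u+4\sigma&\text{if }s=\frac13,\ p=3,\\ \sigma=0&\text{otherwise.}\end{cases}
\end{equation}

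For $\kappa\in\Q\cap\Z_p$ put $D_t(j)=[\,|j|\kappa\equiv t\,]-[\,|j|\kappa\equiv-t\,]$, with congruences modulo $1$. Subtracting the instances $c=s$ and $c=1-s$ of Lemma \ref{active}(d) gives
\begin{equation}\label{anti}
\sum_{i=1}^3D_s(m_i)+D_\delta(\sigma)+D_\delta(j_+)-D_\delta(j_-)=0 .
\end{equation}
Let $t=1/d$ with $d\ge3$ and $p\equiv-1\pmod d$. Then $D_t(pj)=-D_t(j)$. The functions $D_t(j)$ with $j>0$ prime to $p$ are linearly independent, as one sees at $\kappa=t/j$ for the largest $j$.

Let $\log$ denote the Iwasawa logarithm, and let $\psi(c)$ be the limit of $\log\big((c+n)_{(p^2-1)n}\big)/((p^2-1)n)$ as the integer $n\neq0$ tends $p$-adically to $0$. For the denominators $1,2,3,4,6$ the limit exists, by the differentiability of Morita's gamma function \cite{Mo} if $c\in\Z_p$, and of Diamond's log gamma function \cite{Di} otherwise. The usual identities for Pochhammer symbols give $\psi(c+1)=\psi(c)+1/c$, $\psi(1-c)=\psi(c)$ and the multiplication formula. After subtracting the constant $\psi(1)$,
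\[ \psi(\tfrac12)=-2\log2,\quad\psi(\tfrac13)=-\tfrac32\log3,\quad\psi(\tfrac14)=-3\log2,\quad\psi(\tfrac16)=\psi(\tfrac12)+\psi(\tfrac13). \]

Let $\mu_x(k)$ be the residue of $\Psi_O$ along the active line through $(x,0)$, and let $\sigma_x\in\{0,\sigma\}$ be the slope of that line. The product of $\mu_x(k)$ with $H_O$ along the line is periodic. So the logarithmic derivative of $\mu_x(k)$ at $0$ is
\begin{multline}\label{L}
L(x)=q+u\psi(x+\tfrac12)-w\psi(x)\\-\sigma_x\big(\log z+\psi(x+s)+\psi(x+\tfrac12)+\psi(x+1-s)-3\psi(x)\big),
\end{multline}
with $q$ independent of $x$. On the line through $(\frac12,0)$ we have $\Theta(k)=\text{const}\cdot(\delta+\sigma k)\mu_{1/2}(k)$, with logarithmic derivative $\theta=L(\frac12)+\sigma/\delta$.

By (\ref{deg}), $\lambda(1/H_O)=0$ and $\lambda(x/H_O)$ is constant. Differentiating (\ref{res}) at $k=0$, we obtain
\begin{gather}
\sum\mu_xL(x)=0,\label{E1}\\
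\sum\mu_x\big((x-c)L(x)+\sigma_x\big)=0\qquad\text{for every }c.\label{E2}
\end{gather}
Equation (\ref{E1}) does not involve $q$, since $\sum\mu_x=0$, and (\ref{E2}) determines $q$.

In the long shape, take $P=(\frac12,0)$, so that $H_P=H_O\,(x-\frac12-j_-k)/(x-s)$. The coefficient of $k^0$ in $\lambda(1/H_P)$ and the coefficient of $k^1$ in $\lambda((x-1+s)/H_P)$ vanish. By (\ref{sym}), $\Theta(k)/\Theta(0)=1+\theta k+\theta^2k^2/2+\cdots$. Hence
\begin{gather}
\delta\mu_{1/2}\theta=(j_--\sigma)C,\label{E3}\\
C\Big(\sigma-\frac{\delta\theta}2\Big)=\sum_{x>1}\mu_x\left(\frac{(x-s)(x-1+s)}{x-\frac12}\Big(L(x)+\frac{j_--\sigma_x}{x-\frac12}\Big)+2\sigma_x\right).\label{E4}
\end{gather}
Equations (\ref{E0}) and (\ref{E1})--(\ref{E4}) are linear and homogeneous in the slopes and $q$, so we may scale a solution.

\begin{lemma}\label{short}
A generator of short shape with $u=w=0$ is trivial.
\end{lemma}

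\begin{proof}
If $s\in\Z_p$, then $p\equiv-1\pmod{1/s}$ in Table II. By (\ref{anti}), the non-zero $m_i$, if any, form a pair whose quotient is $\pm p^{e}$ with $e$ odd. This contradicts $w=0$.

Otherwise $z=2/27$, $-1/3024$ or $-1/512$, and (\ref{E2}) gives $q=0$. As in (\ref{sym}), $\mu_s(k)\mu_{1-s}(-k)$ is constant. So the second logarithmic derivative of $\mu_x(k)$ at $0$ is $\psi'(x)\sum m_i^2$, where $\psi'(\frac12)=0$, $\psi'(x+1)=\psi'(x)-x^{-2}$, and Diamond's series gives
\[ \psi'(s)=-\psi'(1-s)=\frac1s+\frac1{2s^2}+\frac1{6s^3}-\frac1{30s^5}+\cdots. \]
Differentiating $\lambda(1/H_O)=0$ twice gives $\sum m_i^2\cdot\sum\mu_x\psi'(x)=0$. The term $x=s$ has valuation $1,1,3$ in the three cases, and all other terms have larger valuation. Hence all the $m_i$ vanish.
\end{proof}

\section{An example}\label{example}
We first treat Ramanujan's series
\[ \sum_{n=0}^\infty\frac{(\frac12)_n(\frac14)_n(\frac34)_n}{(1)_n^3}\,\frac{1103+26390n}{99^{4n}}=\frac{99^2}{2\sqrt2\,\pi}. \]
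Here $p=11$, $4U(\frac34)=-11\cdot1998$, and $\sigma=0$. By (\ref{L}),
\[ L(1-s)=L(s)+u/\delta,\qquad \theta=L(s)-u\psi(\delta)-w\Lambda,\qquad\Lambda=\psi(\tfrac12)-\psi(s), \]
and $\Lambda=\log2$ has valuation $1$. Suppose $(u,w)\neq(0,0)$, and scale so that $\max(|u|,|w|)=1$. By (\ref{reg}), equation (\ref{E1}) reads
\begin{equation}\label{ex1}
\mu u/\delta+(1+\mu)\big(u\psi(\delta)+w\Lambda\big)\equiv0\pmod{p^3}.
\end{equation}
Since $\mu$ and $\psi(\delta)$ are divisible by $p$, it follows that $u$ is a unit. In the short shape $u=0$, so $w=0$, and Lemma \ref{short} applies.

In the long shape, (\ref{E2}) with $c=\frac12$ gives $L(s)\equiv0\pmod p$. With $c=s$ it then gives
\begin{equation}\label{ex2}
\delta\theta\equiv2\mu u\pmod{p^2}.
\end{equation}
So $j_-$ is integral by (\ref{E3}), and the right side of (\ref{E4}) is divisible by $p^3$. The left side is congruent to $-2\mu^2u$ modulo $p^3$ and has valuation $2$. This is a contradiction, so the series has no non-trivial generator.

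\section{More series}\label{more}
By Lemma \ref{short} we may always assume $(u,\sigma,w)\neq(0,0,0)$. Unless stated otherwise, we scale this vector to have norm $1$.

\medskip\noindent\textbf{Case: regular series with $p\ge5$ and $z\neq8/1331$.}
For $s=\frac14,\frac13,\frac16$ we have $\Lambda=\log2$, $\frac12\log\frac{27}{16}$, $\frac32\log3$. Its valuation is $1$ for the primes in question, and Sect.~\ref{example} applies without change.

\medskip\noindent\textbf{Case: $z=8/1331$, $p=11$.}
Here $\Lambda\equiv5\cdot11^2\pmod{11^3}$, because $3^5=1+2\cdot11^2$, and $\mu\equiv11/95\equiv88\pmod{11^2}$. Equation (\ref{ex1}) forces $u\ne0$, so the shape is long. Scaling to $u=1$, it gives $w\equiv-3\mu/\Lambda\pmod{\Z_{11}}$, and (\ref{ex2}) still holds.

We have $\mu_{7/6}=\zeta/48$ and $\mu_{3/2}=9\zeta\mu_{1/2}/64$, so (\ref{E4}) becomes $-2\mu^2\equiv3w\zeta/16\pmod{11^3}$. Hence $32\mu\Lambda\equiv9\zeta\pmod{11^4}$. Dividing by $11^3$ gives $4\equiv8\pmod{11}$, which is false.

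\medskip\noindent\textbf{Case: $s=1/4$, $p=3$.}
Write $\mu=3m$. By (\ref{reg}), for the six series in the order of Table II,
\[ m\equiv2,\ 5,\ 4,\ 8,\ 7,\ 4\pmod 9. \]
We have $\mu_{5/4}=\zeta/24$, $\mu_{3/2}=2\zeta\mu_{1/2}/15$ and $\log2\equiv24\pmod{27}$. Equation (\ref{E1}) reads
\begin{equation}\label{three}
24(1+\mu)(w-3u)+4\mu u+\zeta u/18\equiv0\pmod{27}.
\end{equation}
So $w\equiv mu\pmod3$, $u$ is a unit, and the shape is long.

From (\ref{E2}) with $c=\frac12$ we get $L(s)\equiv4\mu u/(1-\mu)\pmod{27}$. From (\ref{E2}) with $c=s$, together with (\ref{E3}), we get
\[ j_+C+\tfrac12\mu L(s)+\tfrac16\zeta w\equiv0\pmod{81},\qquad C\equiv2\mu+\zeta/18\pmod{27}. \]
Thus $j_+\equiv-\mu u\pmod9$, and the two terms containing $\zeta$ cancel. It follows that $j_+\equiv-L(s)/4\pmod{27}$, that is,
\[ j_+/j_-\equiv3m\pmod{27}. \]

Now compare Lemma \ref{active}(d) for $c=\frac14$ and $c=\frac12$. For $\kappa$ with odd denominator, only $j_+$ and $j_-$ contribute, and only for $c=\frac12$. Hence $j_+/j_-=3\cdot2^e$ for some $e\in\Z$. Then (\ref{anti}) gives, after reordering,
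\begin{equation}\label{mi}
m_1=\pm9^{i}j_-,\qquad m_2=\pm9^{i'}j_+/3,\qquad m_3=0\qquad(i,i'\in\Z).
\end{equation}
If $|e|\ge2$, let $2^h$ be the largest power of $2$ dividing $m_1$ or $m_2$, and take $\kappa=2^{-h-1}$. Then no line contributes for $c=\frac14$ and exactly one contributes for $c=\frac12$, which is impossible. So $m\equiv5$, $1$ or $2\pmod9$, and only the first two series remain.

For $z=-1/324$ we may take $(j_+,j_-)=(3,2)$. Then (\ref{three}) gives $w\equiv5\pmod9$. But an integral $w$ coming from (\ref{mi}) is congruent to $0,\pm1,\pm2$ or $\pm3$.

For $z=-256/3969$ we have $j_+=6j_-$. Lemma \ref{active} also holds for the prime $7$. For this prime $\mu_{1/4}$ and $\mu_{3/4}$ are units, because $U(\frac14)=-\frac{163}4$ and $U(\frac34)=-\frac{33}4$ dominate in (\ref{mu}). So (\ref{anti}) holds for $7$, and one of $j_-,m_1,m_2$ is $\pm j_+$ times a power of $7$. By (\ref{mi}), the parity of the exponent of $3$ rules this out.

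\medskip\noindent\textbf{Case: $s=1/3$, $z=4/125$, $p=5$.}
By Table III, (\ref{E1}) reads $12u+75w\equiv0\pmod{125}$. So we may take $w=1$, and $v(u)=2$.

In the short shape, use $D_{1/6}(u)=D_{1/3}(u)+D_{1/3}(2u)$. Then (\ref{anti}) gives $w=\pm5^iu\pm2\cdot5^{i'}u$ with $i,i'$ odd. So $v(w/u)$ is odd, a contradiction.

In the long shape $\sigma=0$. Modulo $25$, (\ref{E2}) gives $L(\frac13)\equiv0$ and $\theta\equiv\frac12\log\frac{16}{27}\equiv\frac52$, and (\ref{E3}) gives $j_-\equiv0$. Since $C\equiv1\pmod5$, equation (\ref{E4}) becomes $5\equiv15\pmod{25}$, which is false.

\medskip\noindent\textbf{Case: $z=2/27$ or $z=-1/3024$, $p=3$.}
Here $\log2\equiv\log z\equiv6\pmod9$. Equations (\ref{E0}) and (\ref{E1}) give $6u+6\sigma\equiv0\pmod9$. So $\sigma$ is a unit, $u\neq\sigma$, and the shape is long. Equation (\ref{E2}) gives $v(L(\frac13))\ge1$ for $c=\frac12$, and then $v(\theta)\ge2$ for $c=s$. So $j_-$ is integral by (\ref{E3}). The left side of (\ref{E4}) has valuation $1$, while the right side is divisible by $9$.

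\medskip
In the last three cases $p=2$, and we use $\log3\equiv2292$ and $\log5\equiv1660\pmod{2^{12}}$.

\medskip\noindent\textbf{Case: $z=-1/1024$.}
Equations (\ref{E0}) and (\ref{E1}) give $w=-u-4\sigma$ and $4u+18\sigma\equiv0\pmod{16}$. So $u$ is a unit, $v(\sigma)=1$, and the shape is long. Equation (\ref{E2}) gives $v(L(\frac13))\ge1$ and $v(\theta)\ge5$. So $j_-$ is integral by (\ref{E3}). The left side of (\ref{E4}) has valuation $5$, while the right side is divisible by $2^7$.

\medskip\noindent\textbf{Case: $z=-1/80$.}
Here $w=-u-\sigma$, and (\ref{E1}) reads $352u+344\sigma\equiv0\pmod{2^{10}}$. So we may take $(u,\sigma,w)\equiv(1,-4,3)\pmod{2^7}$, and the shape is long. Modulo $2^8$, equation (\ref{E2}) gives $L(\frac13)\equiv60$ and $\theta\equiv0$, while $C\equiv64$. By (\ref{E3}), $j_--\sigma$ is even. But (\ref{E4}) reads $0\equiv16(j_--\sigma-1)\pmod{64}$, a contradiction.

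\medskip\noindent\textbf{Case: $z=-1/512$.}
Here $\sigma=0$, and the coefficient of $w$ in (\ref{E1}) has valuation $2$. So $u\ne0$ and the shape is long. Scale to $u=3$. Table III and equations (\ref{E1}), (\ref{E2}) give
\[ w\equiv11\pmod{2^9},\qquad\theta\equiv288\pmod{2^{10}},\qquad C\equiv1472\pmod{2^{11}}. \]
By (\ref{E3}), $j_-\equiv5$ and $j_+\equiv8\pmod{32}$, so $v(j_+/j_-)=3$. On the other hand $D_{1/6}$ vanishes for $\kappa$ with odd denominator, so (\ref{anti}) says that $D_{1/3}(j_+)=D_{1/3}(j_-)$. This makes $v(j_+/j_-)$ even, a contradiction.

\medskip
All the series of Table II are now excluded, and the Theorem is proved.

\end{document}
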